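\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cdf}{\operatorname{cdf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lR}{\ell_R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\title{A short proof of the Lewis--Wang theorem on intervals\\ in complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex reflection group is partially ordered by reflection length, and also by the codimension of fixed spaces. Lewis and Wang determined the elements of $G(m,p,n)$ that have the same lower interval in both orders. We give a short, self-contained proof of their theorem. It rests on two facts. First, moving down in the codimension order can delete nonzero cycle weights but cannot create them. Second, in any complex reflection group, equality of the two intervals forces the hyperplanes of a shortest reflection factorization to be independent.
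\end{abstract}

\section{Introduction}

Let $f$ be a nonnegative subadditive function on a group that vanishes at the identity and nowhere else. The rule
\[
u \leq_f w \qquad \Longleftrightarrow \qquad f(u) + f(u^{-1}w) = f(w)
\]
partially orders the group (see \cite[\S2]{FG}), and we write $[\id,w]_f$ for the set of all $u \leq_f w$. A complex reflection group comes with two such functions. One is the \emph{reflection length} $\lR(w)$, the least number of reflections with product $w$. The other is the codimension $\cdf(w) := \codim\fix(w)$ of the fixed space of $w$.

The two functions agree on real reflection groups, by work of Carter \cite{Carter}, and on the wreath products $G(m,1,n)$, by work of Shi \cite{Shi}. Foster-Greenwood \cite{FG} showed that they differ on every other irreducible group. Lewis and Morales \cite[Cor.~6.6 and Q.~8.11]{LM} found that a Coxeter element of a well generated group nevertheless has the same lower interval in both orders, and asked for all elements with this property. For the groups $G(m,p,n)$, Lewis and Wang gave the following answer. (Cycle weights, which lie in $\ZZ/m\ZZ$, are defined in Section~\ref{sec:background}.)

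\begin{restatable}[{Lewis--Wang \cite[Thm.~1.1]{LW}}]{thm}{maintheorem}
\label{thm:main}
Let $w \in G(m,p,n)$. The equality $[\id,w]_{\lR} = [\id,w]_{\cdf}$ holds exactly when the multiset of cycle weights of $w$ has both of the following properties:
\begin{enumerate}[(1)]
\item its members that are not divisible by $p$ can be matched in pairs $\{\alpha,-\alpha\}$;
\item each submultiset whose sum is divisible by $p$ splits into singletons divisible by $p$ and pairs $\{\alpha,-\alpha\}$.
\end{enumerate}
Moreover, \textup{(1)} is equivalent to $\lR(w) = \cdf(w)$.
\end{restatable}

The only earlier proof that we know is the one in \cite{LW}. For necessity, it uses Shi's formula \cite[Thm.~4.4]{Shi}, which expresses $\lR$ through an optimization over partitions of the cycles. For sufficiency, it applies the genus inequality for transitive factorizations of permutations \cite{BMS} on each orbit of $\langle u,w\rangle$ and analyzes the case of equality. It then proves the theorem for certain elements with one or two cycles, and regroups the orbits to reduce to these elements.

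The proof given here needs neither Shi's formula nor the genus inequality, and has no such reduction. For sufficiency, we join $w$ to any $u \leq_{\cdf} w$ by reflections of the \emph{larger} group $G(m,1,n)$. Taking these one at a time shows that the nonzero cycle weights of $u$ form a submultiset of those of $w$. For necessity, a linear algebra argument, valid in every complex reflection group, shows that equality of the intervals implies $\lR(w) = \cdf(w)$.

Section~\ref{sec:background} collects the background, including proofs of the known facts that we use, so that the proof of Theorem~\ref{thm:main} depends on no cited result. Necessity is proved in Section~\ref{sec:necessary} and sufficiency in Section~\ref{sec:sufficient}. Section~\ref{sec:further} comments on other reflection groups.

\section{Background}
\label{sec:background}

\subsection{Reflection groups and the infinite family}

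Let $V$ be a finite-dimensional complex vector space. For $w \in \GL(V)$, put $\fix(w) := \ker(w-1)$, and call $w$ a \emph{reflection} if $\cdf(w) = 1$. A \emph{complex reflection group} is a finite group $W \subset \GL(V)$ generated by reflections, and $\lR$ is length with respect to the set $R$ of all reflections in $W$. Both $\lR$ and $\cdf$ are unchanged by inversion and by conjugation in $W$. Since $\fix(u) \cap \fix(v) \subseteq \fix(uv)$, we have
\begin{equation}
\label{eq:subadditive}
\cdf(uv) \leq \codim\bigl(\fix(u) \cap \fix(v)\bigr) \leq \cdf(u) + \cdf(v).
\end{equation}
In particular, $\cdf \leq \lR$.

Fix positive integers $m,p,n$ with $p \mid m$, and a primitive $m$th root of unity $\zeta$. The group $G(m,1,n)$ consists of the maps $w = [\sigma;a]$, for $\sigma \in \Symm_n$ and $a \in (\ZZ/m\ZZ)^n$, that act on the standard basis of $\CC^n$ by $w e_i = \zeta^{a_i} e_{\sigma(i)}$. The \emph{cycles} of $w$ are those of $\sigma$, including the cycles of length $1$, and the \emph{weight} of a cycle $C$ is $\sum_{i \in C} a_i$. The subgroup $G(m,p,n)$ is defined by requiring the sum of all cycle weights to be divisible by $p$.

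A fixed vector supported on a cycle of weight $\alpha$ is determined by any one coordinate $x$ on that cycle, and the only constraint is $\zeta^{\alpha} x = x$. Hence
\begin{equation}
\label{eq:cdf}
\cdf(w) = n - \#\{\text{cycles of $w$ of weight $0$}\}.
\end{equation}
It follows that $G(m,p,n)$ has two kinds of reflections. A \emph{diagonal} reflection sends $e_i \mapsto \zeta^b e_i$, where $b \neq 0$ is divisible by $p$. A \emph{transposition-like} reflection sends $e_i \mapsto \zeta^b e_j$ and $e_j \mapsto \zeta^{-b} e_i$, where $i \neq j$ and $b \in \ZZ/m\ZZ$ is arbitrary. Both kinds fix the remaining basis vectors.

\subsection{Cycle weights and reflection length}

Multiply $w = [\sigma;a]$ on the right by one of these reflections $t$. In the diagonal case, $a_i$ becomes $a_i + b$. In the transposition-like case, $\sigma$ becomes $\sigma \cdot (i\ j)$ and $(a_i,a_j)$ becomes $(a_j + b, a_i - b)$. So the cycles undergo one of three moves.
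\begin{itemize}
\item \emph{Shift.} If $t$ is diagonal, the weight $\alpha$ of the cycle through $i$ becomes $\alpha + b$.
\item \emph{Join.} If $i$ and $j$ lie in different cycles, of weights $\alpha$ and $\beta$, these become one cycle of weight $\alpha + \beta$.
\item \emph{Cut.} If $i$ and $j$ lie in one cycle, of weight $\alpha$, it becomes two cycles, of weights $\beta$ and $\alpha - \beta$. One contains $i$ and the other contains $j$, so we can give $\beta$ any value by choosing $b$.
\end{itemize}
These moves appear in \cite{Shi}, and were used in \cite[\S3]{FG} to find the atoms of the codimension order. For $G(2,1,n)$, the resulting cover relations are listed in \cite[\S2]{Kallipoliti}.

\begin{defn}
Let $N(w)$ be the multiset of nonzero cycle weights of $w$. Call a multiset in $\ZZ/m\ZZ$ \emph{pairable} (for the given $p$) if it is a disjoint union, possibly empty, of singletons divisible by $p$ and pairs $\{\alpha,-\alpha\}$.
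\end{defn}

In a pair $\{\alpha,-\alpha\}$, either both members are divisible by $p$ or neither is. So a multiset is pairable exactly when it has property (1) of Theorem~\ref{thm:main}. In particular, adding or removing zeros does not affect pairability.

\begin{lem}
\label{lem:descent}
Let $w \in G(m,p,n)$ and $u = w t_1 \cdots t_k$, where the $t_i$ are reflections in $G(m,p,n)$. If $\cdf(u) = \cdf(w) - k$, then $N(w)$ is the disjoint union of $N(u)$ and a pairable multiset.
\end{lem}

\begin{proof}
By \eqref{eq:subadditive}, each of the $k$ multiplications lowers $\cdf$ by at most $1$, hence by exactly $1$. By \eqref{eq:cdf}, each therefore increases the number of cycles of weight $0$. A shift does so only if $\alpha = -b$, and then it deletes from $N$ one weight divisible by $p$. A join does so only if $\beta = -\alpha \neq 0$, and then it deletes the pair $\{\alpha,-\alpha\}$. A cut does so only if one of the new cycles has weight $0$; the other then has weight $\alpha$, and $N$ is unchanged.
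\end{proof}

The lemma gives a direct proof of the following criterion of Shi.

\begin{prop}[{\cite[Prop.~5.3(2)]{Shi}}]
\label{prop:shi}
For $w \in G(m,p,n)$, we have $\lR(w) = \cdf(w)$ if and only if $N(w)$ is pairable.
\end{prop}

\begin{proof}
If $\lR(w) = \cdf(w) = k$, write $w^{-1}$ as a product of $k$ reflections and apply Lemma~\ref{lem:descent} with $u = \id$.

For the converse, we use induction on $\cdf(w)$, the case $w = \id$ being clear. Suppose that $w \neq \id$ and that $N(w)$ is split into singletons and pairs as in the definition. If there is a singleton, shift that weight to $0$. Otherwise, if there is a pair, join its two cycles. Otherwise all cycles have weight $0$; as $w \neq \id$, one of them has length at least $2$, and we cut it into two cycles of weight $0$. In each case we obtain a reflection $t \in G(m,p,n)$ with $\cdf(wt) = \cdf(w) - 1$ and $N(wt)$ pairable. Hence $\lR(w) \leq \lR(wt) + 1 = \cdf(w) \leq \lR(w)$.
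\end{proof}

\subsection{The codimension order}

We also need two standard properties of $\leq_{\cdf}$; compare \cite{BW,HLR}.

\begin{lem}
\label{lem:order}
If $u \leq_{\cdf} w$ in a complex reflection group, then $\fix(w) = \fix(u) \cap \fix(u^{-1}w)$ and $u^{-1}w \leq_{\cdf} w$.
\end{lem}

\begin{proof}
With $v = u^{-1}w$, equality holds throughout \eqref{eq:subadditive}, which gives the first claim. The second holds because $v^{-1}w = w^{-1}uw$ is conjugate to $u$.
\end{proof}

\section{Necessity}
\label{sec:necessary}

We first show, for an arbitrary complex reflection group, that equality of the intervals forces $\lR(w) = \cdf(w)$. The argument was suggested by the correspondence, in orthogonal groups, between minimal reflection factorizations and triangular bases for the Wall form (see \cite{MP}), though it uses no bilinear form.

\begin{prop}
\label{prop:uniform}
Let $w$ be an element of a complex reflection group $W \subset \GL(V)$. If $[\id,w]_{\lR} \subseteq [\id,w]_{\cdf}$, then $\lR(w) = \cdf(w)$.
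\end{prop}

\begin{proof}
Write $w = t_1 \cdots t_k$ as a product of $k = \lR(w)$ reflections, and put $H_i := \fix(t_i)$ and $w_i := t_i^{-1}w$. The identity $st = t(t^{-1}st)$ moves a factor to the left while conjugating the factors that it passes. So $w$ has a shortest factorization that begins with $t_i$ and, for each $j > i$, one that begins with $t_i t_j$. Thus $t_i$ and $t_i t_j$ lie in $[\id,w]_{\lR}$, and hence in $[\id,w]_{\cdf}$. By minimality of $k$, the product $t_i t_j$ is neither a reflection nor the identity, so $\cdf(t_i t_j) = 2$. Therefore
\[
\cdf(w_i) = \cdf(w) - 1 \quad \text{for all } i,
\qquad\qquad
\cdf(t_j^{-1} w_i) = \cdf(w) - 2 \quad \text{for all } j > i.
\]
Together these give $t_j \leq_{\cdf} w_i$, so $\fix(w_i) \subseteq H_j$ for all $j > i$ by Lemma~\ref{lem:order}. On the other hand, $\fix(w_i) \not\subseteq H_i$, because $H_i \cap \fix(w_i) = \fix(w)$ has smaller dimension than $\fix(w_i)$. So $H_i$ does not contain $H_{i+1} \cap \cdots \cap H_k$. As this holds for every $i$, the subspace $H_1 \cap \cdots \cap H_k$ has codimension $k$. It contains $\fix(w)$, since each $H_i$ does. Thus $\cdf(w) \geq k = \lR(w) \geq \cdf(w)$.
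\end{proof}

To obtain the condition on cycle weights, we restrict $w$ to a set of its cycles, as is done in \cite[Prop.~3.3]{LW}.

\begin{prop}
\label{prop:necessary}
Suppose that $w \in G(m,p,n)$ and $[\id,w]_{\lR} = [\id,w]_{\cdf}$. If $S$ is a set of cycles of $w$ whose total weight is divisible by $p$, then the multiset of weights of $S$ is pairable.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:uniform}, every $u$ in the common interval satisfies
\[
\lR(u) + \lR(u^{-1}w) = \lR(w) = \cdf(w) = \cdf(u) + \cdf(u^{-1}w).
\]
Since $\cdf \leq \lR$, it follows that $\lR(u) = \cdf(u)$.

Now let $u \in G(m,p,n)$ act as $w$ on the coordinates in the cycles of $S$, and as the identity on the others. Then $u$ and $u^{-1}w$ act on complementary sets of coordinates, so $u \leq_{\cdf} w$. Hence $N(u)$ is pairable by Proposition~\ref{prop:shi}. Up to zeros, $N(u)$ is the multiset of weights of $S$.
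\end{proof}

\section{Sufficiency}
\label{sec:sufficient}

For the other direction, the only thing we need to know about an element below $w$ is its multiset of nonzero cycle weights.

\begin{prop}
\label{prop:monotone}
If $u \leq_{\cdf} w$ in $G(m,p,n)$, then $N(u)$ is a submultiset of $N(w)$.
\end{prop}

\begin{proof}
Neither $\cdf$ nor $N$ depends on $p$, so we may work in $G(m,1,n)$. There every multiset is pairable, so by Proposition~\ref{prop:shi} the element $w^{-1}u$ is a product of $\cdf(w^{-1}u) = \cdf(w) - \cdf(u)$ reflections. Now apply Lemma~\ref{lem:descent} with $p = 1$.
\end{proof}

\begin{ex}
The elements $w = [\id;(1,1,1,-1,-1,-1)]$ and $u = [\id;(1,1,1,0,0,0)]$ of $G(3,3,6)$, taken from \cite[\S5.1]{LW}, show why we enlarge the group. We have $u \leq_{\cdf} w$ and $\cdf(w) - \cdf(u) = 3$. By Lemma~\ref{lem:descent}, no three reflections of $G(3,3,6)$ lead from $w$ to $u$, since $\{-1,-1,-1\}$ is not pairable for $p = 3$. In $G(3,1,6)$, three shifts delete these weights one by one.
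\end{ex}

\begin{prop}
\label{prop:sufficient}
Let $w \in G(m,p,n)$, and suppose that every submultiset of $N(w)$ whose sum is divisible by $p$ is pairable. Then $[\id,w]_{\lR} = [\id,w]_{\cdf}$.
\end{prop}

\begin{proof}
Let $u \in [\id,w]_{\cdf}$. By Proposition~\ref{prop:monotone}, $N(u)$ is a submultiset of $N(w)$, and its sum is divisible by $p$ because $u \in G(m,p,n)$. So $N(u)$ is pairable. By Proposition~\ref{prop:shi}, the functions $\lR$ and $\cdf$ therefore agree on all of $[\id,w]_{\cdf}$.

If $u \leq_{\cdf} w$, then this interval contains $u$, $w$, and (by Lemma~\ref{lem:order}) $u^{-1}w$. We may thus replace $\cdf$ by $\lR$ in the equation $\cdf(u) + \cdf(u^{-1}w) = \cdf(w)$, which gives $u \leq_{\lR} w$. Conversely, if $u \leq_{\lR} w$, then, as in \cite[Lem.~2.4]{FG},
\[
\cdf(w) \leq \cdf(u) + \cdf(u^{-1}w) \leq \lR(u) + \lR(u^{-1}w) = \lR(w) = \cdf(w),
\]
so $u \leq_{\cdf} w$.
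\end{proof}

Both directions of the theorem are now in place.

\maintheorem*

\begin{proof}
Proposition~\ref{prop:necessary} shows that equality of the intervals implies (2), and (2) applied to the whole multiset gives (1). Proposition~\ref{prop:sufficient} shows that (2) implies equality of the intervals. The last assertion is Proposition~\ref{prop:shi}.
\end{proof}

\section{Further comments and questions}
\label{sec:further}

\subsection{Heritability in arbitrary groups}

The first paragraph of the proof of Proposition~\ref{prop:necessary} and the second paragraph of the proof of Proposition~\ref{prop:sufficient} apply to every complex reflection group. Together they show that
\[
[\id,w]_{\lR} = [\id,w]_{\cdf}
\qquad \Longleftrightarrow \qquad
\lR(u) = \cdf(u) \text{ for all } u \leq_{\cdf} w.
\]
This equivalence is part of \cite[Prop.~5.1]{LW}. The proof there depends on the Shephard--Todd classification and on a computer check of the exceptional groups, and Proposition~\ref{prop:uniform} removes the need for both. The condition on the right passes from $w$ to every element below it. So whenever the two intervals are equal as sets, they are equal as posets.

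\subsection{Separating the intervals by a reflection}

When $\lR(w) > \cdf(w)$, the proof of Proposition~\ref{prop:uniform} shows that $[\id,w]_{\lR} \smallsetminus [\id,w]_{\cdf}$ contains an element of reflection length at most $2$. Lewis and Wang \cite[Prop.~3.1]{LW} show, case by case, that it even contains a reflection. Theorem~\ref{thm:main} does not require this refinement, and we have not reproved it. Does it also have a case-free proof?

\end{document}
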